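# Lean or Grand? A Short Proof and a Correction of the Optimal Policies for Online Lending

Claude

*Autonomous unpublished manuscript*

**Abstract.** An online lender that enlarges a loan after each repayment learns about the borrower's income, at the risk of losing the principal. Mendelson and Zhu (2024) state that the lender should run infinitely many "lean" experiments when the interest rate is exogenous or the demand elasticity is decreasing, and a single "grand" experiment when the elasticity is constant or increasing. We treat all four cases with one telescoping identity and the sign of one derivative. We also show that two parts of the original statement are false. In the lean cases, an optimal policy exists and every optimal policy has the stated form, but there can be more than one. In the grand cases, a small introductory loan made at an expected loss can improve on the single experiment, even with uniform income. The grand experiment is always the unique optimum among policies that make no such loans, and we give a necessary and sufficient condition for it to be optimal among all policies.

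## 1. Introduction and Literature Review

A lender that knows little about a new customer can find out more by lending to her. Each repayment shows that her income is at least the amount repaid, and each increase in the loan puts more money at risk. The lender must therefore decide how fast to learn. It can raise the loan in many small steps, a policy of *lean experimentation* (LE). It can also test its target amount at once and take no further risk, a *grand experiment* (GE).

Mendelson and Zhu (2024), henceforth MZ, formulate this choice as a dynamic program. Their main result, stated as four theorems in their Sections 3.1 and 4.2, has two halves:

- With an exogenous interest rate, or an endogenous rate and decreasing demand elasticity, the optimal policy is unique and is LE.
- With constant elasticity, or with increasing elasticity and an increasing hazard rate of income, the optimal policy is unique and is GE.

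MZ argue each case separately. For LE, they sort policies into three shapes and eliminate two by case analysis. For GE, they substitute a candidate into the Bellman equation and differentiate region by region. We know of no other proof.

This paper gives a shorter argument. We write the value of a policy as a benchmark plus a discounted sum of one-period gains. With "never experiment again" as the benchmark, one proof covers both LE cases. With "experiment once more" as the benchmark, one chain of three inequalities covers both GE cases. We never solve a Bellman equation or differentiate a value function.

The result cannot be proved exactly as MZ state it, because two of its assertions are false. First, the optimal LE policy need not be unique (Propositions 1 and 4). We prove existence, strict monotonicity and convergence under MZ's assumptions, and show that an optimal policy is determined by its first offer. Second, the GE need not be optimal (Proposition 3). We prove that it is uniquely optimal among policies whose loans each cover their expected cost, and we identify when this restriction can be dropped.

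The model, the threshold $\bar x$ and the candidate policies are due to MZ. So is the idea of differentiating the value of testing once and then stopping, which we use as a bound on the gain in every period. The telescoping identity is the standard verification device of dynamic programming, known in reinforcement learning as potential-based shaping (Ng et al. 1999). Comparing stopping now with stopping after one more step is familiar from monotone stopping problems (Chow et al. 1971). The distributional assumption is that of an increasing generalized failure rate (Lariviere 2006).

Our work is also related to the literature on experimenting against an unknown threshold. Rob (1991) obtains gradual expansion into a market of unknown size. Diekert (2017) and Johari and Schmit (2018) give models in which crossing the threshold is fatal and it is optimal to experiment at most once. The closest precedent for our GE argument is Aperjis and Huberman (2010). They show that a log-convex retention probability is supermultiplicative, so that one large change is better than several small ones. We apply that idea to the lender's optimized margin. Dasgupta and Mookherjee (2023) explain growing loans through repayment incentives, which play no role here.

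Section 2 sets out the model and our two tools. Sections 3 and 4 treat exogenous and endogenous rates, and Section 5 concludes. All proofs are in the Appendix. The main theorems are proved in A.1–A.5, and the remaining subsections concern the corrections.

## 2. Modeling Approach

### 2.1. The Lender's Problem

The borrower has a fixed, unobserved income $\theta$. Its distribution $F$ has a differentiable density $f$ and support $[0,u)$, where $u\le\infty$. Write $S=1-F$, $H=f/S$ and $G(x)=xH(x)$.

**Assumption 1.** *$G$ is strictly increasing, $G(0)=0$, and $\lim_{x\to u}G(x)\ge1$.*

The function $G$ is continuous, including at $0$, because $H$ is integrable there.

In each period the lender makes an *offer* $(y,d)$: it lends $dy$ now against a repayment of $y\in[0,u)$ one period later. The borrower accepts with probability $s(d)$ and repays if $\theta\ge y$. A rejection or a default ends the relationship. The lender discounts by $\rho\in(0,1)$ and chooses the discount rate $d$ from a set $D$.

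- **Exogenous rate.** $D$ is a single point of $(0,\rho)$, and $s=1$. (A constant acceptance probability can be absorbed into $\rho$ and $d$.)
- **Endogenous rate.** $D=[0,\rho]$. The function $s$ is continuous with $s(0)=0$, and $s'>0$ and $s''<0$ on $(0,\rho]$. Its elasticity is $\xi(d)=ds'(d)/s(d)$.

The *state* $x$ is the known lower bound on income. An offer $(y,d)$ moves the state to $x'=\max\{x,y\}$ and, if accepted, is repaid with probability $q=S(x')/S(x)$. Only one history keeps the relationship alive, so a policy is a sequence of offers $(y_t,d_t)_{t\ge0}$. Its expected net present value (NPV) from state $x_0$ is

$$
\Pi=\sum_{t\ge0}p_t\,s(d_t)\,y_t(\rho q_t-d_t),\qquad p_0=1,\quad p_{t+1}=\rho\,s(d_t)\,q_t\,p_t. \tag{1}
$$

Note that $p_t\le\rho^t$. For unbounded policies, we read series as upper limits of partial sums. Let $v(x)$ be the supremum of $\Pi$ from state $x$. A new borrower has $x_0=0$.

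The terms of (1) from period $t$ onward sum to $p_t$ times the NPV of the policy's tail. Hence the tail of an optimal policy is optimal at $x_t$ whenever $p_t>0$.

### 2.2. Two Benchmarks

The first benchmark is to stop experimenting. Repeating the offer $(x,d)$ at state $x$ carries no default risk, and the best such policy earns $kx$, where

$$
k=\max_{d\in D}\frac{s(d)(\rho-d)}{1-\rho s(d)}>0 .
$$

Let $d^*\in(0,\rho)$ attain the maximum, and put $z^*=\rho(1+k)$. Thus $z^*$ is the present value of a dollar repaid next period, together with the right to keep lending against it. The *lending threshold* $\bar x\in(0,u)$ is the unique solution of

$$
G(\bar x)=1-d^*/z^*. \tag{2}
$$

The second benchmark is to experiment once more. For $0<z\le z^*$, let

$$
\phi(z)=\max_{d\in D}s(d)(z-d),\qquad \Gamma(z)=1-\frac{\delta(z)}{z},
$$

where $\delta(z)$ is the maximizer. Testing $y\ge x$ at the best rate and then repeating $(y,d^*)$ earns

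$$
L(x,y)=y\,\phi(z),\qquad\text{where } z=z^*\,\frac{S(y)}{S(x)} .
$$

**Lemma 1.** *The maximizer $\delta(z)$ is unique and continuous, with $\delta(z^*)=d^*$ and $\phi(z^*)=k$. Hence $L(x,x)=kx$ and $\Gamma(z^*)=G(\bar x)$. Moreover,*

$$
\partial_yL(x,y)=s(\delta(z))\,z\,\big[\Gamma(z)-G(y)\big]. \tag{3}
$$

*With an exogenous rate $d$, $\Gamma(z)=1-d/z$. With an endogenous rate, $\delta$ is strictly increasing and*

$$
z-\delta(z)=\frac{s(\delta(z))}{s'(\delta(z))},\qquad \Gamma(z)=\frac1{1+\xi(\delta(z))}. \tag{4}
$$

The lemma shows why the four cases reduce to two. The function $\Gamma$ is strictly increasing when the rate is exogenous or the elasticity is strictly decreasing. It is nonincreasing when the elasticity is constant or increasing. At $z=z^*$, equation (4) is MZ's equation for $d^*$, so our $d^*$ and $\bar x$ agree with theirs.

To compare a policy with a benchmark $w$, define the value of making one offer and then receiving the benchmark:

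$$
B_w(x,y,d)=s(d)\big[y(\rho q-d)+\rho q\,w(x')\big].
$$

**Lemma 2.** *Let $w\ge0$ be bounded on bounded sets. Every policy satisfies*

$$
\Pi\le w(x_0)+\sum_{t\ge0}p_t\big[B_w(x_t,y_t,d_t)-w(x_t)\big], \tag{5}
$$

*with equality if the policy is bounded.*

## 3. Exogenous Interest Rate

### 3.1. Structure of the Optimal Policy

With an exogenous rate $d$, equation (2) reads $G(\bar x)=1-\frac{(1-\rho)d}{(1-d)\rho}$.

**Theorem 1.** *Let the rate be exogenous. From any $x_0<\bar x$, and in particular from $x_0=0$, an optimal policy exists. Every optimal policy satisfies*

$$
x_0<y_0<y_1<y_2<\cdots\qquad\text{and}\qquad y_t\to\bar x .
$$

*From $x_0\ge\bar x$, the unique optimal policy repeats the offer $(x_0,d^*)$.*

The intuition comes from (3). Below $\bar x$, a small enough experiment is profitable, so the lender neither pauses nor settles at a lower limit. An experiment of positive size that reaches $\bar x$ is too large at the margin, so the lender never arrives there.

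### 3.2. Implications for Uniqueness

MZ infer that the optimal policy is unique from the uniqueness of the solution to the Bellman equation. That determines the optimal value, but the maximum may still be attained more than once.

**Proposition 1.** *Let the rate be exogenous and $x_0=0$.*

*(a) Two optimal policies with the same first offer coincide.*

*(b) For uniform income on $[0,1)$, the unique optimal policy is $y_t=\bar x(1-m^{t+1})$, where $m$ is the root in $(0,1)$ of $\rho dm^2-2\rho m+d=0$.*

*(c) For $\rho=0.9$ and $d=0.8$, some smooth increasing density on $[0,1)$ admits more than one optimal policy.*

Part (b) recovers MZ's closed form. The density in (c) has an increasing hazard rate and satisfies Assumption 1.

## 4. Endogenous Interest Rate

### 4.1. Lean Experimentation

The proof of Theorem 1 uses only that $\Gamma$ is strictly increasing, so it also gives the following result.

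**Theorem 2.** *Let the rate be endogenous and $\xi$ strictly decreasing. Then all conclusions of Theorem 1 hold, and $d_t\to d^*$ under every optimal policy.*

### 4.2. The Grand Experiment

We now assume one of MZ's two remaining sets of conditions:

- **(C)** $\xi$ is a constant $\alpha$.
- **(I)** $\xi$ and $H$ are nondecreasing.

**Lemma 3.** *Under (C) or (I), $L(x,\cdot)$ has a unique maximizer $\hat y(x)$ on $[x,u)$. If $x\ge\bar x$, then $\hat y(x)=x$. If $x<\bar x$, then $\hat y(x)$ is the unique solution of $\Gamma(z)=G(y)$, and $\hat y(x)\ge\bar x$. This inequality is an equality under (C), and is strict if $\xi$ is strictly increasing.*

The *GE policy* from state $x$ offers $\hat y(x)$ at the rate $\delta\big(z^*S(\hat y(x))/S(x)\big)$ and then repeats $(\hat y(x),d^*)$. From now on, $w$ denotes its value:

$$
w(x)=\max_{y\ge x}L(x,y).
$$

By Lemma 3 and (4), its first offer to a new borrower is the unique solution of

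$$
G(y_0)+\frac{d_0}{z^*S(y_0)}=1,\qquad d_0+\frac{s(d_0)}{s'(d_0)}=z^*S(y_0).
$$

This is MZ's system. Under (C), it gives $y_0=\bar x$ and $d_0=S(\bar x)d^*$.

Call an offer *self-financing* if $d\le\rho q$, so that its expected discounted repayment covers its principal. Call it a *teaser* if it is not self-financing and $y<\bar x$.

**Theorem 3.** *Assume (C) or (I).*

*(a) From every state, the GE policy makes only self-financing offers and is the unique optimum among policies that make no teaser offers.*

*(b) The GE policy is the unique optimum among all policies, from every state, if and only if*

$$
B_w(x,y,d)<w(x)\quad\text{for every state } x \text{ and every teaser }(y,d)\text{ at }x. \tag{6}
$$

The idea is that passing a test with probability $q$ multiplies the lender's margin by $\psi(q)=\phi(z^*q)/k$. A nondecreasing elasticity gives $\psi(q)\psi(q')\le\psi(qq')$, so two successive tests are no better than one combined test. This comparison settles the matter as long as the earlier loan pays for itself.

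### 4.3. Implications

Condition (6) involves only the one-test value $w$. It has a simple sufficient condition in general and an exact one-variable form under constant elasticity.

**Proposition 2.** *(a) Under (C) or (I), condition (6) holds if $\rho s(\rho)\le S(\bar x)^{\xi(d^*)}$.*

*(b) Let $s(d)=d^\alpha$, and write $W=w(0)=k\bar xS(\bar x)^{1+\alpha}$. The GE policy is the unique optimum from $x_0=0$ if and only if*

$$
\rho^{1+\alpha}\big[W\,S(y)^{-\alpha}-yF(y)\big]<W\qquad\text{for all }0<y<\bar x. \tag{7}
$$

The left side of (7) is the NPV of offering $(y,\rho)$ and then running the GE. Such a loan removes some low-income borrowers cheaply. The large test can then be offered on better terms and is accepted more often. The price is one period of delay and one more chance of rejection, and both costs vanish as $\rho\to1$.

**Proposition 3.** *Let $x_0=0$.*

*(a) For every $F$ satisfying Assumption 1 and every $s(d)=d^\alpha$ with $0<\alpha<1$, the GE policy is not optimal when $\rho$ is close enough to $1$.*

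*(b) For uniform income on $[0,1)$ and $s(d)=\sqrt d$, the GE policy is uniquely optimal if $\rho\le0.95$, and is not optimal if $\rho=0.99$.*

*(c) For uniform income and $\rho=0.99$, the GE policy is also not optimal for some $s$ with strictly increasing elasticity.*

In (b), with $\rho=0.99$, the GE earns about $0.2765$. Preceding it with the offer $(0.08,0.99)$ earns about $0.2776$. By continuity, the improvement persists if rates must be strictly below $\rho$.

Parts (b) and (c) contradict both of MZ's GE theorems. In Case 1.1 of their constant-elasticity proof, the derivative of the objective is found to be negative for small $y$, but is then taken to be positive from the current state onward. Small loans are therefore never ruled out. Their numerical illustrations use $\rho=0.95$, where (b) confirms the GE for $\alpha=1/2$.

The competition between the GE and a teaser also produces ties when the elasticity is decreasing.

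**Proposition 4.** *Let $\xi$ be strictly decreasing and $x_0=0$.*

*(a) Two optimal policies with the same first offer coincide.*

*(b) For uniform income, some such $s$ and some $\rho$ admit more than one optimal policy.*

## 5. Concluding Remarks

The choice between lean and grand experiments is governed by the monotonicity of one function, $\Gamma$. When it increases, every optimal policy approaches the lending threshold in infinitely many steps. When it does not increase, and the one-test problem is well behaved as in (C) or (I), successive self-financing tests should be merged into one.

A lender that can make small loans at an expected loss has a further option, which may be better than the grand experiment. We have not characterized the optimal policy in that case. Under increasing elasticity, our exact condition concerns all initial states at once, as does the version of the theorem in MZ's appendix. For a new borrower alone, we have shown only that the condition is sufficient.

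# E-Companion

## Appendix A. Proofs

### A.1. Proof of Lemma 1

The definition of $k$ rearranges to $s(d)(z^*-d)\le k$ for all $d\in D$, with equality at $d^*$. Thus $\phi(z^*)=k$, attained at $d^*$.

With an exogenous rate, $\delta$ is constant. With an endogenous rate, the derivative of $s(d)(z-d)$ is $s'(d)[z-\eta(d)]$, where $\eta(d)=d+s(d)/s'(d)$ increases strictly and continuously from $0$. Since $d^*$ is interior, $\eta(d^*)=z^*$. Hence $\delta=\eta^{-1}$ on $(0,z^*]$, which gives (4).

In both cases $\phi'(z)=s(\delta(z))$ by the envelope theorem. Since $y\,\partial_yz=-zG(y)$, we get $\partial_yL=\phi(z)-zG(y)\phi'(z)$, which is (3). $\square$

### A.2. Proof of Lemma 2

The $t$-th term in (5) equals the $t$-th term in (1) plus $p_{t+1}w(x_{t+1})-p_tw(x_t)$. Summing over $t<T$, the right side of (5) exceeds the partial sum of (1) by $p_Tw(x_T)\ge0$. For a bounded policy, this remainder tends to zero. $\square$

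### A.3. Proof of Theorems 1 and 2

In both settings $\Gamma$ is strictly increasing, and $\Gamma(z^*)=G(\bar x)$. Equation (3) therefore gives two facts:

- **(i)** If $x<\bar x$, then $L(x,y)>L(x,x)=kx$ for $y$ slightly above $x$.
- **(ii)** If $y\ge\bar x$ and $y>x$, then $\partial_yL(x,y)<0$.

Apply Lemma 2 with the benchmark $kx$, and let $g_t$ be the bracketed gain in (5). Then

$$
g_t\le s(d_t)\,x_{t+1}(z^*q_t-d_t)-kx_t\le L(x_t,x_{t+1})-L(x_t,x_t). \tag{8}
$$

The first inequality is an equality if $y_t\ge x_t$. If $y_t<x_t$, it holds because $q_t=1$ and $d_t\le\rho$.

By (ii), $g_t\le0$ whenever $x_t\ge\bar x$, with equality only for the offer $(x_t,d^*)$. This settles the case $x_0\ge\bar x$. Now let $x_0<\bar x$.

**Step 1: An optimal policy exists and stays below $\bar x$.** Suppose a policy offers $y\ge\bar x$ at a state $x<\bar x$. All its later gains are nonpositive, so its tail earns at most $L(x,y)$. By (ii), $L(x,y)<L(x,y')$ for $y'$ slightly below $\bar x$. Replacing the tail by a single test at $y'$ therefore improves the policy, strictly so if $p_t>0$ in that period.

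It thus suffices to maximize over $([0,\bar x]\times D)^{\mathbb N}$. This set is compact, and (1) converges uniformly on it, so a maximizer exists. The same replacement shows that every optimal policy has $y_t<\bar x$ whenever $p_t>0$.

**Step 2: An optimal policy never pauses.** Let $E(x)=v(x)-kx$, which is positive for $x<\bar x$ by (i). Along an optimal policy, as long as $p_t>0$,

$$
E(x_t)=g_t+\rho\,s(d_t)\,q_t\,E(x_{t+1}). \tag{9}
$$

If $y_t\le x_t$ or $s(d_t)=0$, then $g_t\le0$ by (8), and (9) gives $E(x_t)\le\rho E(x_t)$. This is impossible. Hence $y_t>x_t$ and $p_{t+1}>0$, and by induction $x_0<y_0<y_1<\cdots<\bar x$.

**Step 3: The limit is $\bar x$.** Let $\hat x=\lim y_t\le\bar x$. The right side of (8) tends to zero by continuity. Iterating (9) gives

$$
0<E(x_t)\le\sum_{i\ge0}\rho^i\max\{g_{t+i},0\}\longrightarrow0 .
$$

For each $y\ge\hat x$ we also have $E(x_t)\ge L(x_t,y)-kx_t$. In the limit, $L(\hat x,y)\le k\hat x$ for all such $y$, so $\hat x=\bar x$ by (i).

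Finally, (9) gives $g_t\to0$. Since $q_t\to1$, this means that $s(d_t)(z^*-d_t)\to k$. The maximizer $d^*$ is unique, so $d_t\to d^*$. $\square$

### A.4. Proof of Lemma 3

Under (C), $\Gamma$ is constant. The derivative (3) then has the sign of $G(\bar x)-G(y)$, and $\hat y(x)=\max\{x,\bar x\}$.

Under (I), equation (4) shows that (3) has the sign of

$$
z\big[\Gamma(z)-G(y)\big]=\frac{s(\delta(z))}{s'(\delta(z))}-\frac{z^*}{S(x)}\,H(y)\cdot yS(y).
$$

Where $G(y)<1$, the product $yS(y)$ is strictly increasing. As $H$ is nondecreasing and $z$ falls with $y$, the expression is strictly decreasing there. Where $G(y)\ge1$, it is negative because $\Gamma<1$. Such $y$ exist, since a nondecreasing hazard rate forces $G\to\infty$. So the expression changes sign at most once, from positive to negative, and is eventually negative.

If $x\ge\bar x$, it is nonpositive at $y=x$, so $\hat y(x)=x$. If $x<\bar x$, its sign at $y=\bar x$ is that of $\Gamma(z)-\Gamma(z^*)$ with $z<z^*$. This is nonnegative, and is positive if $\xi$ is strictly increasing. $\square$

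### A.5. Proof of Theorem 3

We have $w>0$ and $w(x)\ge kx$, with equality for $x\ge\bar x$. Since $\Gamma$ is nonincreasing,

$$
\delta(z^*q)\le d^*q<\rho q\qquad(0<q\le1). \tag{10}
$$

In particular, the GE policy is self-financing.

Let $\psi(q)=\phi(z^*q)/k$. The function $a\mapsto\log\psi(e^{-a})$ vanishes at $0$ and has the nondecreasing derivative $-1/\Gamma(z^*e^{-a})$. It is therefore convex and superadditive on $[0,\infty)$, so $\psi(q)\psi(q')\le\psi(qq')$.

Now take $x\le x'$, and put $\hat y=\hat y(x')$, $q=S(x')/S(x)$ and $q'=S(\hat y)/S(x')$. Then

$$
\psi(q)\,w(x')=k\hat y\,\psi(q)\psi(q')\le k\hat y\,\psi(qq')=L(x,\hat y)\le w(x). \tag{11}
$$

Taking $x=0$ shows that $w$ is bounded on $[0,\bar x]$, so Lemma 2 applies to it.

Consider a self-financing offer. Since $y\le x'\le w(x')/k$ and $\rho q-d\ge0$,

$$
B_w(x,y,d)\le\frac{w(x')}{k}\,s(d)(z^*q-d)\le\psi(q)\,w(x')\le w(x). \tag{12}
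$$

Suppose equality holds throughout. The second equality forces $d=\delta(z^*q)$, so $d<\rho q$ by (10). The first then forces $y=x'$ and $w(y)=ky$. Hence $L(x,y)=B_w(x,y,d)=w(x)$, and the offer is the GE offer at $x$.

Consider next an offer that is neither self-financing nor a teaser. Then $y>x$, $w(y)=ky$, and $d\ne\delta(z^*q)$ by (10). Therefore

$$
B_w(x,y,d)=s(d)\,y\,(z^*q-d)<L(x,y)\le w(x).
$$

So every non-teaser offer other than the GE offer has a strictly negative gain in (5). GE offers have zero gain and keep $p_t$ positive. A policy without teasers that departs from the GE therefore earns less than $w(x_0)$, which proves (a).

If (6) holds, the same argument covers all policies. If (6) fails at some $(x,y,d)$, then offering $(y,d)$ and continuing with the GE earns at least $w(x)$ from state $x$. This proves (b). $\square$

### A.6. Proof of Proposition 1

Here and in A.9 we use the maximum theorem (Berge 1963) in the following form. If an objective is jointly continuous in a parameter and a choice from a compact metric space, then the set of parameter–maximizer pairs is closed. In particular, a maximizer that is unique for every parameter is continuous in the parameter. When $u=1$, we make the policy space compact by allowing $y_t=1$. Such an offer is never repaid and, since $v>0$, is never optimal.

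**(a)** Take an optimal policy in the setting of Theorem 1 or 2. Put $y_{-1}=0$ and $\ell_t=s(d_t)d_ty_t$. The terms of (1) that involve $y_t\in(y_{t-1},y_{t+1})$ are a positive multiple of

$$
\rho S(y_t)(y_t-\ell_{t+1})-d_ty_tS(y_{t-1}). \tag{13}
$$

The first-order condition is

$$
\rho S(y_t)-\rho f(y_t)(y_t-\ell_{t+1})=d_tS(y_{t-1}). \tag{14}
$$

Since $f(y_t)>0$, the offers up to period $t$ determine $\ell_{t+1}$. With an exogenous rate, $\ell_{t+1}=dy_{t+1}$, and (a) follows by induction.

**(b)** For uniform income, (14) is the linear recurrence $\rho(1-2y_t+dy_{t+1})=d(1-y_{t-1})$, whose constant solution is $\bar x$. Its characteristic polynomial $\rho dm^2-2\rho m+d$ is positive at $0$ and negative at $1$. One root thus lies in $(0,1)$ and the other exceeds $1$. The stated sequence is the only bounded solution with $y_{-1}=0$.

**(c)** For $a\in[0,1]$ and $0<\epsilon\le1/2$, consider the density on $[0,1)$ proportional to

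$$
1+\epsilon\tanh\big((x-a)/\epsilon^2\big).
$$

It is increasing, so it satisfies Assumption 1, and $f'(a)/f(a)=1/\epsilon$.

Suppose the optimal policy were unique for all $(a,\epsilon)$. For each $\epsilon$, the map $a\mapsto y_0$ would be continuous from $[0,1]$ to itself, so $y_0=a$ for some $a$. The second-order condition for (13) at $t=0$ is $f'(y_0)(dy_1-y_0)\le2f(y_0)$. At this fixed point, it gives $dy_1-y_0\le2\epsilon$.

As $\epsilon\to0$, the densities converge to $1$ uniformly in $x$ and $a$. A subsequence of these policies therefore converges to the optimal policy for uniform income, which must then satisfy $dy_1\le y_0$. But (b) gives $y_1=(1+m)y_0>0$ with $m>d/(2\rho)=4/9$, so $dy_1>y_0$. This is a contradiction. $\square$

### A.7. Proof of Proposition 2

**(a)** The convex function in A.5 lies above its tangent at $0$, so $\psi(q)\ge q^{1+\xi(d^*)}$. A teaser loses money on the current loan and has $q>S(\bar x)$. By (11),

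$$
B_w(x,y,d)<\rho s(\rho)\,q\,w(y)\le\rho s(\rho)\,q^{-\xi(d^*)}\,w(x)\le w(x).
$$

**(b)** Here $\psi(q)=q^{1+\alpha}$. Hence $w(x)=W/S(x)^{1+\alpha}$ for $x\le\bar x$, and $M(y)=yS(y)^{1+\alpha}$ is increasing on $[0,\bar x]$. For a teaser $(y,d)$ at $x$, put $c=d/q$, so that $\rho<c\le\rho/S(y)$. Substitution gives

$$
S(x)^{1+\alpha}B_w(x,y,d)=c^\alpha\big[\rho W-(c-\rho)M(y)\big]. \tag{15}
$$

Choose $y'\in(0,y]$ with $S(y')=\rho/c$. The teaser $(y',\rho)$ at state $0$ has the same $c$ and satisfies $M(y')\le M(y)$, so its value in (15) is at least as large. That value is the left side of (7) at $y'$. Thus (7) implies (6), and Theorem 3 applies.

Conversely, if (7) fails at $y$, then offering $(y,\rho)$ and continuing with the GE earns at least $W$. $\square$

### A.8. Proof of Proposition 3

The left side of (7) is the NPV of a policy, so the GE is not optimal whenever that side exceeds $W$.

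**(a)** The threshold $\bar x=G^{-1}(1/(1+\alpha))$ does not depend on $\rho$, while $k$, and hence $W$, increases with $\rho$. We can therefore fix $y\in(0,\bar x)$ with $y\le\alpha W/2$ for all $\rho\ge1/2$. Since $S^{-\alpha}\ge1+\alpha F$, the left side of (7) is at least

$$
\rho^{1+\alpha}W\big(1+\alpha F(y)/2\big).
$$

This exceeds $W$ for $\rho$ near $1$.

**(b)** Here $\bar x=0.4$ and $W=0.4\cdot0.6^{3/2}k$, where $0.1859<0.4\cdot0.6^{3/2}<0.186$. The left side of (7) is $\rho^{3/2}[W(1-y)^{-1/2}-y^2]$.

Let $\rho\le0.95$. By (4), $k=2(d^*)^{3/2}<2$, so $W<0.372$. By convexity, $(1-y)^{-1/2}\le1+0.73y$ on $[0,0.4]$. The left side of (7) is thus at most

$$
\rho^{3/2}\big[W+(0.73W)^2/4\big]<0.926\cdot1.05\,W<W .
$$

Let $\rho=0.99$. Using $d=0.81$ in the definition of $k$ gives $k\ge0.162/0.109$, so $W>0.276$. At $y=0.08$, we have $\rho^{3/2}(1-y)^{-1/2}>1.0269$. The left side of (7) therefore exceeds $W$ by more than $0.0269W-0.0064>0.001$.

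**(c)** For $|\epsilon|\le1/5$, let

$$
s_\epsilon(d)=\sqrt d\,e^{\epsilon(d-1)}. \tag{16}
$$

Its elasticity is $\xi=1/2+\epsilon d$. It is increasing, with $s_\epsilon(0)=0$ and $s_\epsilon(1)=1$. It is strictly concave because $d^2s_\epsilon''/s_\epsilon=\xi^2-1/2<0$.

As $\epsilon\to0$, the NPV converges uniformly over all policies. Hence the best NPV from testing once and then repeating an offer tends to $W$, while the NPV of the improved policy in (b) tends to a larger number. For small $\epsilon>0$, the elasticity is strictly increasing and the GE is not optimal. $\square$

### A.9. Proof of Proposition 4

**(a)** By (14), the offers up to period $t$ determine $\ell_{t+1}$, and hence the ratio $r=\ell_{t+1}/v(y_t)$. Since the tail is optimal,

$$
v(y_t)=y_{t+1}\,s(d_{t+1})(z-d_{t+1}),\qquad\text{where } z=\rho q_{t+1}\Big(1+\frac{v(y_{t+1})}{y_{t+1}}\Big),
$$

and $d_{t+1}>0$ maximizes $s(d)(z-d)$ on $[0,\rho]$. Thus $r=d_{t+1}/(z-d_{t+1})$. The first-order condition reads $\xi(d_{t+1})\ge r$, with equality unless $d_{t+1}=\rho$. As $\xi$ is strictly decreasing, $r$ determines $d_{t+1}$, and then $\ell_{t+1}$ determines $y_{t+1}$.

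**(b)** Use the family (16), uniform income and $\rho\in[0.95,0.99]$. Writing rates as fractions of $\rho$ makes the compact policy space independent of $\rho$. Call $\rho S(y_0)-d_0$ the *opening margin* of a policy.

First let $\epsilon=0$. A policy from state $y$ may be assumed to open with an amount of at least $y$. Running it from state $0$, with its first rate multiplied by $S(y)$, multiplies its NPV by $S(y)^{3/2}$. Hence $S(y)^{3/2}v(y)\le v(0)$.

Suppose an optimal policy opens with a self-financing offer $(y,d)$, and let $q=S(y)$. As in (12),

$$
v(0)\le\frac{v(y)}{k}\,s(d)(z^*q-d)\le q^{3/2}v(y)\le v(0).
$$

Equality forces $d=d^*q<\rho q$ and then $v(y)=ky$. So the opening margin is strictly positive, and $v(0)=L(0,y)\le W$. Together with Proposition 3(b), this gives three properties of the opening margins of optimal policies:

1. They are nonzero for every $\rho\in[0.95,0.99]$.
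2. They are positive at $\rho=0.95$.
3. They are negative at $\rho=0.99$.

By the maximum theorem and compactness, all three properties persist for a sufficiently small $\epsilon<0$, for which the elasticity is strictly decreasing. If the optimal policy were then unique for every $\rho$, its opening margin would be a continuous function of $\rho$ that changes sign without vanishing. This is impossible. $\square$
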